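# Two minimal spheres in a bumpy three-sphere, without mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Haslhofer–Ketover theorem on minimal spheres in a bumpy three-sphere, including its index and area statements. The only existence theory used is the classical Simon–Smith min-max theorem, with multiplicities allowed, and its minimizing counterpart.

## 1. Introduction

Throughout, *sphere* means smoothly embedded two-sphere, and $|\cdot|$ denotes area. We use bumpiness only in the form that no minimal sphere has a nontrivial Jacobi field.

**Theorem** (Haslhofer–Ketover [HK]). *Let $g$ be a bumpy metric on $M\cong S^3$. Then $M$ contains at least two minimal spheres. More precisely, exactly one of the following holds.*

1. *$M$ contains a stable minimal sphere and at least two minimal spheres of index one.*
2. *$M$ contains no stable minimal sphere. It contains a minimal sphere $\Sigma_1$ of index one and a minimal sphere $\Sigma_2$ of index one or two, with $|\Sigma_1|<|\Sigma_2|<2|\Sigma_1|$.*

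### Previous work

Simon and Smith [Sm] found one minimal sphere for every metric. White [W2] found two when the Ricci curvature is positive. After [HK], Wang and Zhou found four for bumpy metrics and for metrics of positive Ricci curvature, by proving a multiplicity one theorem [WZ1]. Recently they found two for every metric [WZ2]. We do not recover these stronger counts. Both papers build on [HK], whose proof of the Theorem is the simplest I know in the literature.

### What is new

The contribution is the proof, which removes four ingredients of [HK].

| Ingredient of [HK] | Replacement |
|---|---|
| Mean convex foliations, built by mean curvature flow with surgery | An arbitrary foliation, and min-max in balls containing no minimal sphere (§3.1, §3.4) |
| The catenoid estimate and a piecewise construction of necks | One formula and a direct computation (§3.3) |
| The Smale conjecture and Lusternik–Schnirelmann theory | A conformal bump and a winding number (§3.2, §3.5) |
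| Min-max with stable boundary, quoted in [HK] and proved through an interpolation theorem (see [KLS]) | A direct argument (§4) |

The main point is the first. In [HK], two disjoint spheres are joined by a neck, and this calls for a *foliation* whose leaves have controlled area. We attach the neck first, using any foliation, and reduce the area afterwards by ambient isotopies. Embeddedness is then automatic.

### Borrowed ideas

The plan of joining two leaves by a neck while staying below $2|\Sigma_1|$ is that of [HK]. Lemma 3(a) is a form of the catenoid estimate of [KMN]. The one-parameter case of Lemma 2 is an argument of [MN1], also noted in [HK]. Relative min-max over a simplex of smoothed Lipschitz spheres appears in [WZ2]. So does the device of bisecting a small ball, which goes back to Gromov and Guth [G]. Enlarging the metric where there are no minimal surfaces comes from [IMN]. Section 4 adapts Song's core and cylindrical end [So], which are used for related purposes in [WZ1, MN3].

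## 2. Tools

Families of spheres or diffeomorphisms are continuous in the smooth topology. A domain is *mean convex* if the mean curvature vector of its boundary points strictly inward.

Let $D$ be a Riemannian three-sphere, or a compact mean convex domain in one. Let $\{\Gamma_x\}_{x\in X}$ be a family of spheres in $\operatorname{Int}D$, where $X$ is a closed $k$-cell and $k\le2$. A *competitor* is a family $\{\phi_x(\Gamma_x)\}$, where $\phi_x$ is the end of an isotopy that is supported in $\operatorname{Int}D$, depends continuously on $x$, and is trivial for $x\in\partial X$. The *width* $L$ is the infimum of $\max_x|\phi_x(\Gamma_x)|$ over all competitors.

**Fact A (min-max).** *Suppose $L>\max_{\partial X}|\Gamma_x|$, which for $k=0$ means $L>0$. Then $L=\sum m_i|Q_i|$ for finitely many minimal spheres $Q_i\subset\operatorname{Int}D$ and positive integers $m_i$. If $\partial D=\emptyset$, the $Q_i$ can be taken to have index at most $k$.*

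For $k=0$ this is due to Meeks–Simon–Yau [MSY]. For $k\geq1$ it is the Simon–Smith theorem [Sm, CD, DP]; see [CGK, Appendix] for several parameters and [MN2, §1.3] for the index. Mean convex boundaries are treated in [MN1, Theorem 2.1]. That argument is written for $k=1$ but does not depend on $k$: it applies to the surfaces a single flow, which increases no area and pushes them out of a fixed thin collar of $\partial D$.

**Fact B (compactness [CS, W1]).** *If $g_j\to g$ smoothly on $M$, then any sequence of $g_j$-minimal spheres of area at most $\Lambda$ subconverges in the Hausdorff distance to a $g$-minimal sphere of area at most $\Lambda$. A bumpy metric has only finitely many minimal spheres of area at most $\Lambda$.*

The next two facts are needed only in §4.

**Fact C ([Sc]).** *The stable minimal spheres in $(M,g)$ have uniformly bounded second fundamental form.*

**Fact D ([W3, Theorem 4]).** *Let $U$ be a smooth Riemannian three-manifold, not necessarily complete, with connected minimal boundary. If the support of a stationary integral 2-varifold in $U$ meets $\partial U$, then $\partial U$ is an open and closed subset of that support.*

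We also use Alexander's theorem that a sphere in $S^3$ bounds two balls, the isoperimetric inequality, the monotonicity formula, and Allard's compactness theorem [Si].

### Sweepouts

Let $I>0$ be the infimum of the areas of spheres that bisect the volume of $M$. A *sweepout* is a path of spheres $\partial\Omega_t$ such that both end spheres have area less than $I$, and $\operatorname{vol}\Omega_t$ varies continuously from less than $\frac12\operatorname{vol}M$ to more than $\frac12\operatorname{vol}M$.

**Lemma 1.** *For any metric on $S^3$ and any sweepout, there is a minimal sphere of index at most one and area at most $\max_t|\partial\Omega_t|$.*

*Proof.* Every competitor contains a bisecting sphere, so $L\ge I$. Apply Fact A. ∎

### Coordinates

Let $\Sigma$ be a minimal sphere with unit normal $\nu$. Suppose its stability operator has first eigenvalue $\lambda\ne0$, with eigenfunction $\varphi>0$. The spheres $\exp(t\varphi\nu)$ foliate a neighbourhood of $\Sigma$ and have mean curvature $\lambda\varphi t+O(t^2)$. Both sides of $\Sigma$ are balls. So this foliation extends to a foliation by spheres of $M$ minus two points $p_\pm$, whose leaves near $p_\pm$ are geodesic spheres. We choose any such extension.

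Following the orthogonal trajectories of the leaves, write
$$M\setminus\{p_\pm\}=\Sigma\times\mathbb R\ni(z,r),\qquad g=h_r+n^2dr^2,\qquad S_t=\{r=t\},\qquad S_0=\Sigma .$$
Set $r(p_\pm)=\pm\infty$. Let $J(z,r)$ be the area element of $h_r$ relative to $h_0$. Then $\partial_r\log J$ is $n$ times the mean curvature of the leaves. After rescaling $r$, we therefore have
$$J(\cdot,0)=1,\qquad \partial_rJ(\cdot,0)=0,\qquad \lambda\,\partial_r^2J>0\ \text{ for }|r|\le4. \tag{1}$$
Also $|S_t|\to0$ as $t\to\pm\infty$.

## 3. The case with no stable sphere

Assume that every minimal sphere is unstable. By Lemma 1 and Fact B, there is a minimal sphere $\Sigma$ of least area. Put $W=|\Sigma|$ and use the coordinates above. Since $\lambda<0$, (1) shows that the balls $\{\pm r\ge t\}$ are mean convex for $0<t\le4$. It also gives $c\in(0,1)$ with
$$J\le1-2cr^2\quad\text{for }|r|\le4 .$$

### 3.1. Reducing area on either side of $\Sigma$

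**Lemma 2.** *Let $D$ be one of the balls $\{\pm r\ge2\}$ or $\{\pm r\ge3\}$. Suppose a family of spheres in $\operatorname{Int}D$, parametrized by a cell $X$ of dimension one or two, has area less than $\alpha$ on $\partial X$. Then it has a competitor in $D$ with area less than $\alpha$ on all of $X$.*

*Proof.* Otherwise Fact A gives a minimal sphere $Q\subset D$. By symmetry, assume $D\subset\{r\geq2\}$. Push $Q$ slightly towards $\Sigma$ using its first eigenfunction. Since $Q$ is unstable, the region $R$ between $S_1$ and the pushed sphere is mean convex.

Every sphere isotopic to $S_{3/2}$ in $R$ separates the two components of $M\setminus R$. By the isoperimetric inequality, the areas of these spheres have a positive lower bound. Fact A with $k=0$ now gives a minimal sphere of area at most $|S_{3/2}|<W$, a contradiction. ∎

### 3.2. A bump in the metric

There are finitely many minimal spheres of area at most $2W$. Choose a smooth function $\chi:M\to[0,1]$ whose support lies in $\{1<r<2\}$ and misses all of them, with $\chi=1$ on a small ball $B$. Let
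$$g'=(1+\tau\chi)\,g,$$
and write $|\cdot|'$ for $g'$-area. Volumes are always measured with $g$. We fix $\tau\in(0,c)$ so small that
$$\text{every $g'$-minimal sphere of $g'$-area at most $2W$ misses }\operatorname{spt}\chi. \tag{2}$$
This is possible, since otherwise letting $\tau\to0$ in Fact B would give a $g$-minimal sphere of area at most $2W$ meeting $\operatorname{spt}\chi$.

The metric is unchanged on $\{|r|\le1\}$ and on the balls of Lemma 2. Since $\tau<c$,
$$|S_t|'\le(1-ct^2)W\quad\text{for }|t|\le4. \tag{3}$$
By the relative isoperimetric inequality in $B$, there is $b>0$ such that
$$|\Gamma|'\ge|\Gamma|+\tau b\quad\text{for every sphere $\Gamma$ that bisects the volume of }B. \tag{4}$$
Put $\kappa=cW$ and fix $0<\eta<\min\{\kappa,I,\tau b\}$.

### 3.3. Lenses

Identify $\Sigma$ with $\mathbb C\cup\{\infty\}$ by a diffeomorphism, and let
$$\psi(z)=\log\log(e+|z|^2)\ \ge 0.$$
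This function tends to $\infty$ as $z\to\infty$, but is integrable on $\Sigma$. Its energy $E=\int_\Sigma|d\psi|^2$ is finite, because $\int^\infty d\rho/(\rho\log^2\rho)<\infty$.

For $\delta>0$ and $s<t$, define
$$\Omega_{s,t}=\{s+\delta\psi(z)\le r\le t-\delta\psi(z)\},\qquad \Gamma_{s,t}=\partial\Omega_{s,t}.$$
Write $m=(s+t)/2$ and $\ell=(t-s)/(2\delta)$. Then $\Gamma_{s,t}$ consists of the graphs of
$$u_\pm=m\pm\delta(\ell-\psi)$$
over the disc $\{\psi\le\ell\}$. It is a sphere with one crease, which we will round off below.

**Lemma 3.**

*(a) If $\delta$ is small enough, then $|\Gamma_{s,t}|'<2W$ whenever $-1\le s<t\le1$.*

*(b) Given $T>0$ and a compact family of diffeomorphisms $F$ of $M$, there is a constant $C$, independent of $\delta$ and $F$, such that*
$$|F(\Gamma_{s,t})|'\le|F(S_s)|'+|F(S_t)|'+C\delta\qquad\text{for }-T\le s<t\le T.$$

*Proof.* (a) The graph of a function $u$ with $|u|\le1$ has area element
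$$J(z,u)\sqrt{1+n^2|du|_{h_u}^2}\ \le\ 1-cu^2+C_0|du|^2$$
for a fixed constant $C_0$. Since $u_+^2+u_-^2\ge2\delta^2(\ell-\psi)^2$, we get
$$W-\tfrac12|\Gamma_{s,t}|'\ \ge\ |\{\psi>\ell\}|+c\,\delta^2\!\int_\Sigma(\ell-\psi)_+^2-C_0E\,\delta^2 .$$
Choose $\ell_0$ with $c\int_\Sigma(\ell_0-\psi)_+^2>C_0E$. If $\ell\ge\ell_0$, the right side is positive for every $\delta$. If $\ell\le\ell_0$, it is positive once $C_0E\delta^2<|\{\psi>\ell_0\}|$. This last area is positive because $\psi$ is unbounded.

(b) In the metric $F^*g'$, the area element of the graph of $u_+$ exceeds that of $S_t$ by at most a uniform constant times
$$|u_+-t|+|du_+|=\delta(\psi+|d\psi|).$$
The same holds for $u_-$ and $S_s$. Now integrate. ∎

### 3.4. A triangle of spheres with area less than $2W$

**Step 1: reduce the area of single leaves.** Choose $T_0>4$ with $|S_t|'<W-\kappa$ for $|t|\ge T_0$. By (3), also $|S_{\pm4}|'<W-\kappa$. Apply Lemma 2 to the paths $\{S_{\pm t}\}_{4\le t\le T_0}$ in the balls $\{\pm r\ge3\}$. This gives a family of diffeomorphisms $f_t$, $t\in\mathbb R$, with the following properties:

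- $f_t=\mathrm{id}$ unless $4<|t|<T_0$.
- $f_t$ is supported in $\{r>3\}$ for $t>0$, and in $\{r<-3\}$ for $t<0$.
- By construction and (3), the areas $a(t)=|f_t(S_t)|'$ satisfy

$$a(t)\le W\ \text{ for all }t,\qquad a(t)\le W-\kappa\ \text{ for }|t|\ge1. \tag{5}$$

The spheres $f_t(S_t)$ may intersect one another. This does no harm.

**Step 2: move the lenses.** The diffeomorphisms $F_{s,t}=f_s\circ f_t$ form a compact family. We make three choices, in order.

- Choose $T>T_0$ so that $|F(S_{\pm T})|'<\eta/3$ for every $F$ in this family, and so that $\{|r|<T\}$ has more than half the volume of $M$.
- Choose $\delta$ so that Lemma 3(a) holds and $C\delta<\eta/3$ in Lemma 3(b). Take it also so small that $\Omega_{-T,T}$ contains more than half of $M$, and $\Omega_{1,T}$ contains more than half of $B$.
- Choose $\sigma\in(0,1)$ so that, whenever $t-s=\sigma$ and $s,t\in[-T,T]$, the region $F_{s,t}(\Omega_{s,t})$ has less than half the volume of $M$ and its boundary has $g'$-area less than $\eta$. This is possible because the lenses shrink to points, with bounded slope, as $t-s\to0$.

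Consider the triangle
$$X=\{(s,t): s\ge-T,\ t\le T,\ t-s\ge\sigma\}.$$
Its sides are $e_0=\{t-s=\sigma\}$, $e_+=\{t=T\}$ and $e_-=\{s=-T\}$. The vertex opposite $e_0$ is $v=(-T,T)$.

For $x=(s,t)\in X$, put $U_x=F_x(\Omega_x)$ and $\Phi_x=\partial U_x$. We claim the following.

**(i)** $|\Phi_x|'<\eta$ on $e_0\cup\{v\}$. Moreover $U_x$ has less than half the volume of $M$ on $e_0$, and more than half at $v$.

**(ii)** $|\Phi_{s,T}|'<a(s)+\eta$ on $e_+$, and $|\Phi_{-T,t}|'<a(t)+\eta$ on $e_-$.

**(iii)** If $|s|\le1$, then $U_{s,T}$ contains more than half of $B$. If $|t|\le1$, then $U_{-T,t}$ contains less than half of $B$.

**(iv)** $|\Phi_{s,t}|'<2W$ if $s\le3$ and $t\ge-3$.

Properties (i) and (ii) follow from our choices, Lemma 3(b) and $f_{\pm T}=\mathrm{id}$. In (iii) we have $F_x=\mathrm{id}$, while $\Omega_{s,T}\supset\Omega_{1,T}$ and $\Omega_{-T,t}\cap B=\emptyset$.

For (iv), note that $f_s$ is supported in $\{r<-3\}$ and $f_t$ in $\{r>3\}$. Hence $F_{s,t}(S_s)=f_s(S_s)$ and $F_{s,t}(S_t)=f_t(S_t)$. If $|s|\ge1$ or $|t|\ge1$, then Lemma 3(b) and (5) give
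$$|\Phi_{s,t}|'<a(s)+a(t)+\eta\le2W-\kappa+\eta<2W.$$
Otherwise $F_{s,t}=\mathrm{id}$, and Lemma 3(a) applies.

Now round off the creases. In the description $\Omega_{s,t}=\{|r-m|+\delta\psi\le\delta\ell\}$, replace $|r-m|$ by $\sqrt{(r-m)^2+\varepsilon^2}$, with $0<\varepsilon<\sigma/2$. The defining function is then smooth and proper on $\mathbb C\times\mathbb R$, and its only critical point is a nondegenerate minimum of value $\varepsilon$. So we obtain a family of smooth balls. As $\varepsilon\to0$, the two graphs converge in $W^{1,1}$ to the old ones, uniformly on $X$. Areas and volumes therefore converge uniformly, and the strict inequalities (i)–(iv) persist for small $\varepsilon$.

**Step 3: the two remaining corners.** It remains to treat the disjoint triangles
$$X_+=X\cap\{s\ge3\},\qquad X_-=X\cap\{t\le-3\}.$$
For $x\in X_\pm$, the sphere $\Phi_x$ lies in $\{\pm r\ge3\}$. On $\partial X_\pm$ its area is less than $2W$, by (i), (ii) and (iv). By Lemma 2 in the ball $\{\pm r\ge2\}$, we may replace $\Phi|_{X_\pm}$ by a competitor with area less than $2W$, carrying the regions $U_x$ along. This changes nothing on $\partial X$.

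We now have a family of smooth spheres $\Phi_x=\partial U_x$ satisfying (i)–(iii) and
$$\max_X|\Phi_x|'<2W,\qquad \max_{\partial X}|\Phi_x|'<W+\eta. \tag{6}$$

### 3.5. The lower bound

**Lemma 4.** *Every competitor $\Psi$ of $\Phi$ in $M$ contains a sphere that bisects $B$ and has $g$-area at least $W$.*

*Proof.* Write $\Psi_x=\phi_x(\Phi_x)$, and set
$$Z=\{x\in X:|\Psi_x|\ge W\},\qquad w(x)=\operatorname{vol}(\phi_x(U_x)\cap B)-\tfrac12\operatorname{vol}B .$$
We must find a zero of $w$ in the closed set $Z$.

By (i), $Z$ misses $e_0\cup\{v\}$, and $\Psi$ restricts to a sweepout of $(M,g)$ along every path from $e_0$ to $v$. By Lemma 1 and the definition of $W$, every such path meets $Z$. Define $\xi=\operatorname{dist}(\cdot,Z)$ on the component of $X\setminus Z$ containing $v$, and $\xi=-\operatorname{dist}(\cdot,Z)$ elsewhere. Then $\xi$ is continuous, vanishes exactly on $Z$, is positive at $v$, and is negative on $e_0$.

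If $(s,T)\in Z$, then $a(s)>W-\eta>W-\kappa$ by (ii). So $|s|<1$ by (5), and $w(s,T)>0$ by (iii). In the same way, $w<0$ on $Z\cap e_-$.

Now follow the map $(\xi,w):X\to\mathbb R^2$ around $\partial X$, starting at $v$. Along $e_+$ it passes from the right half-plane to the left, meeting the vertical axis only above the origin. Along $e_0$ it stays in the left half-plane. Along $e_-$ it returns, meeting the vertical axis only below the origin. It therefore winds once around the origin, so $(\xi,w)$ has a zero in $X$. ∎

### 3.6. Proof of alternative 2

The path $\{f_t(S_t)\}_{|t|\le T}$ is a sweepout of $(M,g)$ with areas at most $W$. Lemma 1 gives a minimal sphere $\Sigma_1$ of index at most one and area at most $W$. Hence $|\Sigma_1|=W$, and $\Sigma_1$ has index one because it is unstable.

Let $L$ be the width of $\Phi$ in $(M,g')$. By Lemma 4, (4) and (6),
$$\max_{\partial X}|\Phi_x|'<W+\tau b\le L<2W .$$
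By Fact A, $L=\sum m_i|Q_i|'$, where the $Q_i$ are $g'$-minimal spheres of index at most two. By (2), $g'=g$ near each $Q_i$. So each $Q_i$ is $g$-minimal with the same area and index, and in particular $|Q_i|\ge W$.

Since $L<2W$, there is exactly one sphere in the sum, and its multiplicity is one. Call it $\Sigma_2$. Then $W<|\Sigma_2|<2W$. Being unstable, $\Sigma_2$ has index one or two. ∎

## 4. The case with a stable sphere

Call a closed ball in $M$ *stable* if its boundary is a stable minimal sphere. By bumpiness, such a boundary has $\lambda>0$.

**Lemma 5.** *Every stable ball contains a stable ball with no stable minimal sphere in its interior.*

*Proof.* Otherwise there is an infinite sequence of stable balls with $N_{i+1}\subset\operatorname{Int}N_i$. We show that the areas $|\partial N_j|$ are bounded, contradicting Fact B.

For $j>i$, let $R$ be the connected region $N_i\setminus\operatorname{Int}N_j$. Below, $o(1)$ refers to $i\to\infty$, uniformly in $j$. The volumes of the $N_i$ converge, so $\operatorname{vol}R=o(1)$. By Fact C, every point of $\partial R$ is the centre of a nearly flat disc in $\partial R$ of fixed size. These discs cannot cross, so the tangent planes at points of $\partial R$ at distance $o(1)$ make an angle $o(1)$.

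Follow the normal geodesic from a point $p\in\partial N_i$ into $R$. Suppose it runs for a small length $l$ without returning to $\partial R$. Then $R$ contains the ball of radius $l/4$ about the midpoint, because a sheet of $\partial R$ entering that ball would be nearly orthogonal to the segment and would cut it. Since $\operatorname{vol}R=o(1)$, the geodesic must return to $\partial R$ after a length $l(p)=o(1)$. Let $P(p)$ be the first point of return. The geodesic meets $\partial R$ there within an angle $o(1)$ of the normal. Hence $l$ and $P$ are smooth, and $P$ has Jacobian $1+o(1)$.

The map $(p,\theta)\mapsto\exp_p(\theta\,l(p)\nu)$ is a local diffeomorphism $\partial N_i\times[0,1]\to R$ of manifolds with boundary. Its image is open and closed, so it is onto. Thus $\partial N_j\subset P(\partial N_i)$. For a fixed large $i$, this gives $|\partial N_j|\le2|\partial N_i|$ for all $j>i$. ∎

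**Lemma 6.** *The interior of every stable ball $N$ contains a minimal sphere of index at most one.*

*Proof.* Use the coordinates of §2 for $\Sigma=\partial N$, with $N=\{r\ge0\}$. By (1), $\partial_rJ>0$ for $0<r\le4$. We will replace the outside of $N$ by a long cap with mean convex leaves.

*The metrics.* Fix a smooth metric $\bar g=\bar h_r+\bar n^2dr^2$ on $M\setminus\{p_-\}$ that equals $g$ on $N$ and is the unit round cylinder for $r\le-1$. Let $\bar J$ be the area element of $\bar h_r$ relative to $h_0$. For any positive function $K$, the leaves have area element $K$ in the metric $(K/\bar J)\bar g$.

Choose smooth functions $\rho_j:\mathbb R\to(0,\infty)$ with $0<\rho_j'\le1$ and $\rho_j(r)=r$ for $r\ge1/j$. Choose nondecreasing cutoffs $\theta_j(r)$, equal to $0$ for $r\le-j-1$ and to $1$ for $r\ge-j$. Set
$$K_j=\theta_j\,J(z,\rho_j(r))+(1-\theta_j)\,e^{2r}\bar J,\qquad g_j=(K_j/\bar J)\,\bar g .$$
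For large $j$ we have $e^{2r}\bar J<1\le J(z,\rho_j(r))$ on $\{r\le-j\}$, and the following hold.

- We have $g_j=g$ on $\{r\ge1/j\}$. On $\{r\le-j-1\}$, the metric $g_j=e^{2r}\bar g$ is that of a punctured Euclidean ball. Filling in the puncture gives a smooth Riemannian three-sphere.
- We have $\partial_rK_j>0$ for $r\le4$. So $\{r\le t\}$ is $g_j$-mean convex for every $t\le4$.
- Every leaf has $g_j$-area at most $\Lambda=\max_{t\ge0}|S_t|$.
- Let $K_\infty=J(z,\max\{r,0\})$. By (1), the $C^1$ norm of $K_j-K_\infty$ on $\{r\ge-j\}$ tends to zero.

By Lemma 1, there is a $g_j$-minimal sphere $Q_j$ of index at most one and area at most $\Lambda$. If some $Q_j$ lies in $\{r>1/j\}$, we are done. Suppose instead that every $Q_j$ meets $\{r\le1/j\}$. By the maximum principle at a point where $r|_{Q_j}$ is largest, $Q_j$ also meets $\{r>4\}$.

*The limit.* On $\{r\ge-j\}$, the functions $\log(K_j/\bar J)$ are uniformly bounded in $C^1$. In that region, therefore, the $Q_j$ have uniformly bounded area and mean curvature with respect to $\bar g$, which has bounded geometry. The monotonicity formula gives a uniform lower bound for the area of $Q_j$ in unit balls centred on $Q_j$ within that region. Since the $Q_j$ are connected and meet $N$, they stay in a fixed compact subset of $M\setminus\{p_-\}$.

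By Allard's compactness theorem, a subsequence converges to an integral varifold $V$. By monotonicity, the supports converge in the Hausdorff distance. Thus $\operatorname{spt}V$ is compact and connected, it meets $\{r\ge4\}$, and
$$r_0:=\min_{\operatorname{spt}V}r\le0 .$$
The metrics $g_j$ converge locally in $C^1$ to $g_\infty=(K_\infty/\bar J)\bar g$, so $V$ is stationary for $g_\infty$.

On a thin one-sided collar $\{r_0\le r<r_0+\varepsilon\}$, the metric $g_\infty$ is smooth, whether $r_0<0$ or $r_0=0$. The boundary $S_{r_0}$ is minimal, since $\partial_rK_\infty(\cdot,r_0)=0$. By Fact D, $S_{r_0}$ is open and closed in the connected set $\operatorname{spt}V$. So $\operatorname{spt}V=S_{r_0}$, which does not meet $\{r\ge4\}$. This is a contradiction. ∎

**Proof of the Theorem.** The two alternatives exclude each other. If there is no stable minimal sphere, alternative 2 holds by §3.

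If there is one, it bounds two stable balls with disjoint interiors. In each of them, apply Lemma 6 to the ball given by Lemma 5. The resulting minimal sphere has index at most one and is not stable, so it has index one. The two spheres obtained are disjoint, and alternative 1 holds. ∎
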